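# The Poisson boundary of rational affinities, without entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brofferio proved that the Poisson boundary of a random walk with finite first moment on a finitely generated subgroup of Aff(ℚ) is the product of the fields ℚ_p that the walk contracts. We give a short, self-contained proof. The entropy theory behind the earlier proofs is replaced by one application of the Azuma–Hoeffding inequality, which yields the Poisson formula directly. One further paragraph removes the assumption of finite generation.

## 1. Introduction

### The theorem

Let $\mu$ be a probability measure on the group $\mathrm{Aff}(\mathbb Q)$ of maps $x\mapsto ax+b$, with $a\in\mathbb Q^*$ and $b\in\mathbb Q$. Let $g_n=(a_n,b_n)$ be independent with law $\mu$, and put $R_0=e$ and $R_n=g_1\cdots g_n$.

The letter $p$ denotes a prime or $\infty$, with $\mathbb Q_\infty=\mathbb R$. As in [B1, B2], *finite first moment* means
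$$\sum_p m_p<\infty,\qquad m_p=\mathbb E\big[\,|\log|a_1|_p|+\log^+|b_1|_p\,\big].$$
On a finitely generated subgroup, this follows from a finite first moment for the word length. The *drifts* are $\phi_p=\mathbb E\log|a_1|_p$. The product formula, $\prod_p|x|_p=1$ for $x\in\mathbb Q^*$, gives
$$\sum_p\phi_p=0.\tag{1}$$

Let $\Gamma=\bigcup_{j\ge0}\operatorname{supp}\mu^{*j}$ be the state space of the walk. A bounded function $f$ on $\Gamma$ is *harmonic* if $f(g)=\sum_h\mu(h)f(gh)$ for all $g\in\Gamma$. A measure $\nu$ is *stationary* if $\nu=\sum_g\mu(g)\,g\nu$.

**Theorem** (Brofferio [B1, Theorem 1]). *Suppose that $\mu$ has finite first moment and is supported by a finitely generated subgroup of $\mathrm{Aff}(\mathbb Q)$. Let*
$$B=\prod_{p:\ \phi_p<0}\mathbb Q_p,$$
*with the diagonal action. An empty product is a point.*

**(a)** *There is a unique stationary probability measure $\nu$ on $B$.*

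**(b)** *$(B,\nu)$ is the Poisson boundary. That is, the formula*
$$f(g)=\int_B\psi(gz)\,d\nu(z)\qquad(g\in\Gamma)\tag{2}$$
*is an isometric bijection from $L^\infty(B,\nu)$ onto the bounded harmonic functions. Moreover, the limit $Z=\lim R_n(0)\in B$ generates the shift-invariant $\sigma$-field of the path $(R_n)$, modulo null sets.*

**(c)** *Nonconstant bounded harmonic functions exist if and only if some $\phi_p\neq0$ and the maps in $\operatorname{supp}\mu$ have no common fixed point in $\mathbb Q$.*

We make no assumption on what the support generates. If it generates a group as a semigroup, then $\Gamma$ is that group. In general one has to work on the state space of the walk, as the example $\mu=\delta_e$ shows.

The fixed-point proviso in (c) is tacit in [B1] and explicit in [B2]. The point mass at $x\mapsto2x$ shows that it is needed.

### Earlier proofs

The dyadic affine group was treated by Kaimanovich [K1], following Kaimanovich–Vershik [KV]. Brofferio [B1] proved the theorem using the two-sided walk and Kaimanovich's strip criterion. In [B2] she removed finite generation, replacing strips by gauges built from an adelic height. Schapira [S] extended the result to triangular matrices. Brofferio and Schapira [BS] extended it to $GL_d(\mathbb Q)$, using Oseledets' theorem.

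The most direct proofs I know are those of [B2, BS]. They show that $\mu$ has finite entropy, and that $R_n$ lies with high probability in a small set determined by the boundary point. They then apply Kaimanovich's conditional entropy criterion [K2, Theorem 4.6], which also underlies the strip criterion and the refinement of Lyons and Peres [LP].

That criterion carries most of the weight. Its proof in [K2, §§3–4] uses:

- the abstract Poisson boundary and the description of the conditioned walks as Doob transforms;
- conditional entropy of measurable partitions, and the entropy formula of [KV];
- the Shannon theorem for random walks [D, KV];
- the ergodic theorem, applied to a Radon–Nikodym cocycle.

### What is new

The new ingredient is the proof of the lemma in Section 2. We write down one sum whose mean is asymptotically proportional to $n$ times the error in (2). When the endpoint $R_n$ in this sum is replaced by a fixed group element, the sum becomes a martingale with bounded increments. A union bound over the likely endpoints then shows that the error is zero.

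None of the four items above is used, and there is no need to check that the entropy is finite. The geometry is also shorter. Instead of constructing strips or gauges, we count separated points in a real interval, and one count handles both coefficients of $R_n$. The only limit theorems needed are the strong law of large numbers and the convergence of bounded martingales.

The strategy of confining $R_n$ to a small set is Kaimanovich's, and for measures of finite entropy the *statement* of the lemma is a form of his criterion. I have not seen the martingale proof elsewhere. Controlling a statistic at a data-dependent index by concentration is standard in statistics; see [RZ] for its relation to entropy. Step 1 of Section 3 is classical (see [CKW, B1]), and the use of the product formula in this problem comes from [B1, B2].

## 2. The Poisson formula from a union bound

In this section $G$ is any countable group acting measurably on a space $B$, and $\mu$ is any probability measure on $G$. Define $g_n$, $R_n$ and $\Gamma$ as above.

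**Lemma.** *Let $Z$ be a random point of $B$ with the following properties.*

**(R)** *For each $k$, the sequence $(R_k^{-1}Z,g_{k+1},g_{k+2},\dots)$ has the law of $(Z,g_1,g_2,\dots)$ and is independent of $(g_1,\dots,g_k)$.*

**(C)** *For each $\varepsilon>0$ there are a constant $K$ and $\sigma(Z)$-measurable random sets $C_n\subset G$ such that $|C_n|\le Ke^{\varepsilon n}$ and $\mathbb P(R_n\in C_n)\to1$.*

*Then for every bounded harmonic $f$ there is a bounded measurable $\psi$ such that $f(s)=\mathbb E\,\psi(sZ)$ for all $s\in\Gamma$.*

**Proof.** Assume $|f|\le1$, and put $f=0$ outside $\Gamma$. The bounded martingale $f(R_n)$ converges to a limit $W$. Define $\psi$, with $|\psi|\le 1$, by $\psi(Z)=\mathbb E[W\mid Z]$. Then $f(e)=\mathbb E\psi(Z)$.

It suffices to treat $s\in\operatorname{supp}\mu$. Indeed, for $s\in\operatorname{supp}\mu^{*j}$ we apply that case to the walk $(R_{jn})_n$, which also satisfies (R) and (C) and has the same $W$ and $\psi$.

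Write $\pi(Z)=\mathbb P(g_1=s\mid Z)$, with $0\le\pi\le1$. For $\gamma\in G$, set
$$D_k=\mathbf 1_{\{g_{k+1}=s\}}-\pi(R_k^{-1}Z),\qquad S_n(\gamma)=\sum_{k=0}^{n-1}D_k\,f(R_k^{-1}\gamma).$$
We compute $\lim\frac1n\mathbb E\,S_n(R_n)$ in two ways.

*First computation.* For $m\ge1$, harmonicity gives $\mathbb E[\mathbf 1_{\{g_1=s\}}f(R_m)]=\mu(s)f(s)$. As $m\to\infty$,
$$\mathbb E[\pi(Z)f(R_m)]\to\mathbb E[\pi(Z)\psi(Z)]=\mathbb E[\mathbf 1_{\{g_1=s\}}\psi(Z)]=\mu(s)\,\mathbb E\psi(sZ),$$
where the last equality uses (R) with $k=1$. By (R) again, the $k$-th term of $S_n(R_n)$ has the law of $D_0f(R_{n-k})$. Hence
$$\frac1n\,\mathbb E\,S_n(R_n)=\frac1n\sum_{m=1}^n\mathbb E[D_0f(R_m)]\longrightarrow\mu(s)\big(f(s)-\mathbb E\psi(sZ)\big).\tag{3}$$

*Second computation.* Consider the filtration
$$\mathcal F_k=\sigma(Z,g_1,\dots,g_k)=\sigma(R_k^{-1}Z,g_1,\dots,g_k).$$
The variable $D_k$ is $\mathcal F_{k+1}$-measurable, and (R) gives $\mathbb E[D_k\mid\mathcal F_k]=0$. For *fixed* $\gamma$, the factor $f(R_k^{-1}\gamma)$ is $\mathcal F_k$-measurable. So $S_n(\gamma)$ is a martingale with increments in $[-1,1]$, and $\mathcal F_0=\sigma(Z)$. The Azuma–Hoeffding inequality [A, H] gives, for $t>0$,
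$$\mathbb P\big(|S_n(\gamma)|\ge tn\ \big|\ Z\big)\le2e^{-nt^2/2}.$$
(To recall the proof: $e^{tx}\le e^{t^2/2}+x\sinh t$ on $[-1,1]$ by convexity, so $\mathbb E[e^{\pm tS_n(\gamma)}\mid Z]\le e^{nt^2/2}$. Now use Markov's inequality.)

Take $\varepsilon=t^2/4$ in (C). Since $Z$ determines $C_n$, we may sum this bound over $\gamma\in C_n$:
$$\mathbb P\big(|S_n(R_n)|\ge tn\big)\le\mathbb P(R_n\notin C_n)+2Ke^{-nt^2/4}\longrightarrow0.$$
This holds for every $t>0$, and $|S_n(R_n)|\le n$. So the limit in (3) is zero. ∎

## 3. Proof of the theorem

### Step 1. The limit point

Put $A_n=a_1\cdots a_n$ and $A_0=1$, so that
$$R_n(x)=A_nx+\sum_{k=1}^nA_{k-1}b_k.$$
By the strong law, almost surely $\frac1n\log|A_n|_p\to\phi_p$ and $\frac1n\log^+|b_n|_p\to0$ for every $p$. Thus $|A_n|_p$ and $|A_{n-1}b_n|_p$ are $O(e^{n(\phi_p+\delta)})$ for every $\delta>0$. Define $Z_p\in\mathbb Q_p$ by
$$Z_p=\sum_{k\ge1}A_{k-1}b_k\quad\text{if }\phi_p<0,\qquad\qquad Z_p=0\quad\text{if }\phi_p\ge0.$$
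Sum the geometric bound over $k>n$ in the first case, and over $k\le n$ in the second. In both cases we get, almost surely,
$$\limsup_{n\to\infty}\frac1n\log|R_n(x)-Z_p|_p\le\phi_p\qquad\text{for all }x\in\mathbb Q_p.\tag{4}$$

Let $Z=(Z_p)_{\phi_p<0}\in B$, and let $\nu$ be its law. By (4), $R_nz\to Z$ for every $z\in B$. Therefore $R_k^{-1}Z=\lim_ng_{k+1}\cdots g_n(0)$, which proves (R). The case $k=1$ of (R) shows that $\nu$ is stationary.

If $\nu'$ is any stationary probability measure and $u$ is bounded and continuous on $B$, then
$$\int u\,d\nu'=\mathbb E\int u(R_nz)\,d\nu'(z)\longrightarrow\mathbb E\,u(Z).$$
So $\nu'=\nu$. This proves (a).

### Step 2. Counting the likely positions

By finite generation there is a finite set $P\ni\infty$ such that $a^{\pm1}$ and $b$ lie in the ring
$$\Lambda=\{x\in\mathbb Q:\ |x|_p\le1\text{ for all }p\notin P\}$$
whenever $(a,b)\in\operatorname{supp}\mu$. In particular $\phi_p=0$ for $p\notin P$. Given $\eta>0$, put $r_p=e^{n(\phi_p+\eta/|P|)}$ and
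$$L_n=\{x\in\Lambda:\ |x-Z_p|_p\le r_p\text{ for all }p\in P\},\qquad C_n=\{g:\ g(0),\,g(1)\in L_n\}.$$
These sets are determined by $Z$. By (4), almost surely $R_n\in C_n$ for all large $n$.

For distinct $x,y\in L_n$, the product formula and the ultrametric inequality give
$$|x-y|_\infty=\prod_{p\ne\infty}|x-y|_p^{-1}\ \ge\prod_{p\in P\setminus\{\infty\}}r_p^{-1}.\tag{5}$$
Since $L_n$ lies in a real interval of length $2r_\infty$, it follows from (5) and (1) that
$$|L_n|\le1+2\prod_{p\in P}r_p=1+2e^{\eta n}.$$
An affine map is determined by its values at $0$ and $1$. So $|C_n|\le|L_n|^2\le9e^{2\eta n}$, which proves (C).

### Step 3. Conclusion

By the lemma, every bounded harmonic function has the form (2).

Conversely, let $\psi\in L^\infty(B,\nu)$. Stationarity gives $g\nu\ll\nu$ for $g\in\Gamma$, and shows that (2) defines a harmonic function with $\|f\|_\infty\le\|\psi\|_\infty$. By (R) and martingale convergence,
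$$f(R_n)=\mathbb E[\psi(Z)\mid g_1,\dots,g_n]\longrightarrow\psi(Z)\quad\text{almost surely}.\tag{6}$$
So $f$ determines $\psi$, and the two norms are equal.

The limit $Z$ is a shift-invariant function of the path. If $E$ is any measurable shift-invariant set of paths, then $f(g)=\mathbb P((gR_n)_n\in E)$ is harmonic, and $f(R_n)=\mathbb P(E\mid g_1,\dots,g_n)\to\mathbf 1_E$. By (6), $\mathbf 1_E$ is almost surely a function of $Z$. This proves (b).

By (b), all bounded harmonic functions are constant exactly when $\nu$ is a point mass. By (a), this happens exactly when $\operatorname{supp}\mu$ fixes a point of $B$. If all drifts vanish, $B$ is a point. Otherwise some drift is negative, by (1), and some $(a,b)\in\operatorname{supp}\mu$ has $a\ne1$. The only fixed point of this map in any $\mathbb Q_p$ is the rational number $b/(1-a)$. So in this case $\operatorname{supp}\mu$ fixes a point of $B$ if and only if it fixes a point of $\mathbb Q$. This proves (c). ∎

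## 4. Removing finite generation

The same argument proves the main theorem of [B2]: *the theorem holds for every $\mu$ on $\mathrm{Aff}(\mathbb Q)$ with finite first moment*, where $B$ has the product topology. Only Step 2 used finite generation. As in [B2, BS], we discard a set of primes with small total moment.

Given $\eta>0$, choose a finite set $P\ni\infty$ with $\sum_{p\notin P}m_p<\eta$, and define $\Lambda$ and $r_p$ as before. By (1), $\prod_{p\in P}r_p\le e^{2\eta n}$. The positive integer
$$d_n=\prod_{k=1}^n\ \prod_{p\notin P}\max(1,|a_k|_p,|b_k|_p)$$
clears denominators outside $P$, so $R_n(0),R_n(1)\in d_n^{-1}\Lambda$. By the strong law, almost surely $d_n\le e^{\eta n}$ for all large $n$.

In the definition of $L_n$, replace $\Lambda$ by the union of the sets $d^{-1}\Lambda$ over the integers $1\le d\le e^{\eta n}$. Then again $R_n\in C_n$ for all large $n$, almost surely. For distinct $x,y\in d^{-1}\Lambda$ we have $\prod_{p\notin P}|x-y|_p\le d$, so the separation in (5) shrinks by a factor of at most $d$. Each $d$ therefore contributes at most $1+2d\,e^{2\eta n}\le3e^{3\eta n}$ points to $L_n$. Hence $|L_n|\le3e^{4\eta n}$ and $|C_n|\le9e^{8\eta n}$, which proves (C). ∎
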